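# The growth of Veronese counts

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Through $d+3$ general points of $\mathbb P^d$ there passes exactly one rational normal curve. In higher dimension, put $N_d=\binom{n+d}{n}$. The $d$-uple Veronese $n$-folds in $\mathbb P^{N_d-1}$ have just enough parameters to pass through $N_d+n+1$ points, and this leads to a problem of Landesman and Patel [LP], taken up by Deopurkar and Patel [DP, Problem 1.1].

**Problem 1.1.** Find the number $\nu_{d,n}$ of $d$-uple Veronese $n$-folds containing $N_d+n+1$ general points.

For $d,n\ge2$, the values in the literature are:

- $\nu_{2,2}=4$, due to Coble [Co];
- $\nu_{3,2}=4246$, due to Deopurkar and Patel [DP].

We solve Problem 1.1 asymptotically in every dimension.

**Theorem 1.2.** *For every $n\ge2$ there is a constant $\kappa_n$, with $2^{-n}\le\kappa_n\le \mathrm e\cdot n!$, such that*
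$$\nu_{d,n}=N_d!\,\bigl(\kappa_n+o(1)\bigr)^{N_d}\qquad(d\to\infty).$$
*Equivalently,*
$$\log\nu_{d,n}=\frac{d^n\log d}{(n-1)!}+\frac{d^n}{n!}\log\frac{\kappa_n}{\mathrm e\cdot n!}+o(d^n).$$

Thus the Bézout bound $d^{nN_d}$, which is far off for curves, is logarithmically sharp in all higher dimensions. We do not obtain an exact formula for $\nu_{d,n}$ or the value of $\kappa_n$.

The leading term is already accounted for by real solutions.

**Theorem 1.3.** *Fix $n\ge2$. For each large $d$ there is a nonempty Euclidean open set of configurations of $N_d+n+1$ real points, each of which lies on at least $N_d!\,(2^{-n}+o(1))^{N_d}$ real $d$-uple Veronese $n$-folds.*

Here is the shape of the argument. In §2 we trade Veronese varieties for solutions of a square system of equations, with one vector equation for each lattice point of the simplex $\Delta_d$. The right-hand side of the system, which we call its *source*, is supported at the vertices.

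We would like to cut the simplex into smaller simplices and multiply their counts. Lemma 3.1 allows this, but each small simplex needs a source at its own vertices, and the original problem does not supply one.

The main step, carried out in §4, creates the missing sources. We give up a bounded number of layers of the simplex, and place the corresponding points near suitable hypersurfaces. The remaining points then see an *arbitrary* source near the boundary. This step fails when $n=1$.

In §5 we build one explicit solution with many symmetries, which gives the lower bounds. We then compare degree $d$ with degrees near $2d$ and $3d$, and the two comparisons force convergence. Some questions are collected in §6.

### 1.1. Relation to other work

Landesman and Patel [LP] showed that $\nu_{3,2}>0$. Shang [Sh] proved $\nu_{2,n}\ge2^{n(n-1)}$ for odd $n$, and Iwasaki [Iw] gave a new proof of Coble's count. We know of no earlier lower bound when $n\ge2$ and $d\ge4$.

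Our statements are modelled on results for rational plane curves. Di Francesco and Itzykson [DI] showed that their number is $(3d-1)!$ up to an exponential factor. Itenberg, Kharlamov and Shustin [IKS] showed that the real and complex counts are logarithmically equivalent. Unlike theirs, our real statement concerns only some configurations.

Cutting lattice polytopes by hyperplanes to obtain block triangular Terracini matrices is the method of Draisma [Dr] and Baur–Draisma [BD] for secant dimensions. Our use of it to count solutions is in the spirit of Viro's patchworking. We also use Lagrange interpolation on the principal lattice [CY] and Freudenthal's subdivision of a simplex [Fr].

### 1.2. Notation and conventions

We work over $\mathbb C$, and $n\ge2$ is fixed. Implied constants may depend on $n$. The space $W=\mathbb C^{n+1}$ has standard basis $e_0,\dots,e_n$ and standard bilinear pairing $\langle\ ,\ \rangle$. We write $R_d$ for the forms of degree $d$ in $x_0,\dots,x_n$, and
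$$\Delta_d=\{a\in\mathbb N^{n+1}:|a|=d\}.$$
Using the monomial basis, we identify $R_d^*$ with the functions on $\Delta_d$. Evaluation at $\xi\in\mathbb C^{n+1}$ is denoted $\mathrm{ev}_\xi$. These functionals form the Veronese cone $C_d\subset R_d^*$, of dimension $n+1$ and degree $d^n$.

## 2. The correspondence

We begin with a class of counting problems that is stable under cutting.

### 2.1. Problems with a source

Let $\Lambda$ be an affine lattice of rank $n$. A *character* of $\Lambda$ is a function of the form $a\mapsto\alpha x^a$ in affine coordinates, with $\alpha\in\mathbb C^*$ and $x\in(\mathbb C^*)^n$. The characters form a torus of dimension $n+1$.

Let $Q\subset\Lambda$ have $N$ elements. Given *coefficients* $p=(p_1,\dots,p_N)\in W^N$ and a *source* $F\colon Q\to W$, consider
$$\sum_{i=1}^N p_i\,v_i(a)=F(a)\qquad(a\in Q),\tag{2.1}$$
where the unknowns $v_1,\dots,v_N$ are characters. This is a system of $(n+1)N$ equations in as many unknowns.

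**Definition 2.1.** A solution of (2.1) is **regular** if both the matrix $(v_i(a))$ and the Jacobian matrix of the system are invertible. For $S\subset Q$, let $\lambda(Q,S)$ be the largest number of regular solutions, over all $p$ and all $F$ supported in $S$. Put
$$\bar\lambda(Q,S)=\lambda(Q,S)/|Q|!.$$

Regular solutions persist under small perturbations of $(p,F)$, and their number is a bounded constructible function. So the maximum is attained for general $(p,F)$. The number $\lambda(Q,S)$ is nondecreasing in $S$ and invariant under isomorphisms of affine lattices.

### 2.2. Veronese varieties

We regard $\Delta_d$ as a subset of the affine lattice $\{|a|=d\}$. Its characters are the $\mathrm{ev}_\xi$ with $\xi\in(\mathbb C^*)^{n+1}$, and they form a dense open subset of $C_d$. Set
$$G_d=d^n\,\nu_{d,n}.$$
The next statement is association, written in coordinates.

**Proposition 2.2.** *Let $y_0,\dots,y_n$ be a basis of $\mathbb C^{n+1}$, let $Q=\Delta_d$, and let $F=\sum_j e_j\otimes\mathrm{ev}_{y_j}$. Then (2.1) has exactly $G_d$ regular solutions for general $p$, and at most $G_d$ for every $p$.*

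*Proof.* Put $N=N_d$ and $z_j=(p_{1j},\dots,p_{Nj})$. Let $\Gamma_p\subset\mathbb P^{N-1}$ consist of the $N$ coordinate points and $[z_0],\dots,[z_n]$. A general configuration is projectively equivalent to $\Gamma_p$ with $p$ general.

An isomorphism $A\colon\mathbb C^N\to R_d^*$ with columns $v_i\in C_d$ satisfies (2.1) exactly when $Az_j=\mathrm{ev}_{y_j}$ for all $j$. In that case $\mathbb P(A^{-1}C_d)$ is a Veronese variety containing $\Gamma_p$.

Conversely, Veronese varieties with $N+n+1$ marked points form an irreducible variety of dimension
$$N^2-(n+1)^2+n(N+n+1)=(N-1)(N+n+1).$$
So on each Veronese variety through a general $\Gamma_p$, the points $[z_j]$ are linearly independent as points of $\mathbb P^n$. The linear automorphism group of $C_d$ is $\mathrm{GL}_{n+1}/\mu_d$. It acts transitively on the tuples $(\mathrm{ev}_{y_j})_j$ given by bases, with stabilizer $\mu_d^{n+1}/\mu_d$. Hence each such variety arises from exactly $d^n$ maps $A$.

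Finally, these maps form the fiber over $p$ of the rational map $C_d^N\dashrightarrow W^N$ that solves (2.1) for $p$. The two varieties have the same dimension. A general fiber therefore consists of tuples of characters at which the map is étale, and these are the regular solutions. The bound for every $p$ follows from persistence. ∎

Taking $y_j=e_j$ gives
$$\lambda(\Delta_d,S)\ge G_d\quad\text{whenever $S$ contains the vertices of $\Delta_d$.}\tag{2.2}$$
Regular solutions are isolated points of a linear section of $C_d^{N_d}$, so Bézout's theorem gives
$$G_d\le d^{nN_d}.\tag{2.3}$$

## 3. Two degenerations

### 3.1. Cutting

**Lemma 3.1.** *Let $\omega\colon\Lambda\to\mathbb Z$ be affine. Put*
$$Q_1=Q\cap\{\omega<0\},\quad Q_2=Q\cap\{\omega\ge0\},\quad T=Q\cap\{\omega=0\},\quad S_i=S\cap Q_i.$$
*If $Q_1,Q_2$ are nonempty and $|T|\le|S_1|$, then*
$$\bar\lambda(Q,S)\ge\bar\lambda(Q_1,S_1)\,\bar\lambda(Q_2,S_2\cup T).$$

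*Proof.* Take general $p$ and a general $F$ supported in $S$. We solve (2.1) for the source equal to $F$ on $Q_1$ and to $t^{-\omega}F$ on $Q_2$, where $t$ is small.

Fix a set $I$ of $|Q_1|$ indices. Write $v_i=u_i$ for $i\in I$ and $v_i=t^{-\omega}u_i$ for $i\notin I$, and put
$$M_1=\sum_{i\in I}p_iu_i,\qquad M_2=\sum_{i\notin I}p_iu_i.$$
Multiply the equations on $Q_2$ by $t^\omega$. At $t=0$ the system becomes
$$M_1=F\ \text{ on }Q_1,\qquad M_2=F-\mathbf 1_TM_1\ \text{ on }Q_2.$$
Its Jacobian is block triangular, and so is the limit of the matrix $(v_i(a))$ with its rows rescaled in the same way. A regular solution of the first system, together with a regular solution of the second, therefore deforms to a regular solution on $Q$.

The first system has $\lambda(Q_1,S_1)$ regular solutions. We claim that for each of them the second has $\lambda(Q_2,S_2\cup T)$.

Let $Z$ be the variety of triples $(p,F,(u_i)_{i\in I})$ solving the first system with $(u_i(a))_{i\in I,a\in Q_1}$ invertible. One can solve for $(p_i)_{i\in I}$, so $Z$ is irreducible, of the same dimension as the space of pairs $(p,F)$.

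Choose $S'\subset S_1$ with $|S'|=|T|$. General characters $(u_i)_{i\in I}$ form a basis of the functions on $(Q_1\setminus S')\cup T$. By choosing $(p_i)_{i\in I}$, we can make $M_1$ vanish on $Q_1\setminus S'$ and take arbitrary values on $T$. Thus $Z$ dominates the space of coefficients and sources for $(Q_2,S_2\cup T)$. The points of $Z$ where the claim fails lie in a proper closed subset, and this subset misses the fiber over a general $(p,F)$.

As $t\to0$, the $v_i$ that converge in the character torus are exactly those with $i\in I$. So the $\binom{|Q|}{|Q_1|}$ choices of $I$ give different solutions. ∎

Replacing $\omega$ by $2\omega+1$ makes $T$ empty. Repeated cutting then gives the following.

**Corollary 3.2.** *If rational hyperplanes disjoint from $Q$ partition it into sets $Q_\alpha$, then*
$$\bar\lambda(Q,S)\ge\prod_\alpha\bar\lambda(Q_\alpha,S\cap Q_\alpha).$$

### 3.2. Peeling

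Fix $1\le k\le d$ and $l\ge1$. Inside $\Delta_d$, put
$$Q_0=\{a_0<k\},\qquad Q'=\{a_0\ge k\}\cong\Delta_{d-k},\qquad L=\{k\le a_0<k+l\},$$
and let $s=|Q_0|$. For characters $u_1,\dots,u_s$ and $q\in W^s$, write $\Phi(u,q)=\sum_i q_iu_i$, a function from $\Delta_d$ to $W$.

**Definition 3.3.** A pair $(u,q)$ is a **seed** with **sum** $F_0=\Phi(u,q)$ if:

- **(A)** $u$ is a regular solution on $Q_0$ for the coefficients $q$ and the source $F_0|_{Q_0}$;
- **(B)** the map $\Phi|_{Q_0\cup L}$ is a submersion at $(u,q)$, when both $u$ and $q$ vary.

A seed lets us generate any source on $L$ by moving its coefficients.

**Lemma 3.4.** *Let $(u,q)$ be a seed with sum $F_0$. Suppose the problem on $Q'$ with coefficients $p'$ and source $F'$ has $r$ regular solutions. Then some problem on $\Delta_d$ with source $F_0+F_1$ has at least $r$ regular solutions, where $F_1$ is supported in $\operatorname{Supp}(F')\setminus L$.*

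*If the seed, $p'$, $F'$ and the given solutions are real, then the new problem and its $r$ solutions can be taken real.*

*Proof.* Put $K=k+l$. By (B), there is an analytic arc $(u^t,q^t)$ through the seed with
$$\Phi(u^t,q^t)=F_0\ \text{ on }Q_0,\qquad \Phi(u^t,q^t)=F_0-t^{K-a_0}F'\ \text{ on }L.$$
Let $F_1$ equal $t^{K-a_0}F'$ where $a_0\ge K$, and zero elsewhere. Take the coefficients $(q^t,p')$, and look for solutions consisting of the characters
$$u_i^t\exp(t^{l+1}\eta_i)\quad(1\le i\le s),\qquad t^{K-a_0}v_j\quad(1\le j\le|Q'|).$$
Here the $\eta_i$ are complex affine functions on the lattice. Put $M=\sum_j p'_jv_j$.

Divide the equation at $a$ by $t^{l+1}$ if $a\in Q_0$, and by $t^{K-a_0}$ if $a\in Q'$. The first group of characters has sum $\Phi(u^t,q^t)+O(t^{l+1})$, which is also $F_0+O(t)$. So the divided equations are analytic at $t=0$, where they read
$$J\eta+\mathbf 1_{\{a_0=k-1\}}M=0\ \text{ on }Q_0,\qquad M=F'\ \text{ on }Q'.$$
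Here $J$ is the Jacobian in (A). Each of the $r$ given solutions determines $\eta$, and the resulting point has invertible Jacobian. The implicit function theorem gives $r$ distinct solutions with invertible Jacobian for small $t\neq0$.

It remains to check the matrix of character values. Expand its determinant along the second group of columns. The unique term of lowest order in $t$ uses the rows $Q'$. Its coefficient is $\pm\det(u_i(a))_{a\in Q_0}\det(v_j(a))_{a\in Q'}$, which is nonzero.

With real data, the arc and the implicit functions are real. ∎

## 4. Moving the source to the boundary

Put
$$B_d=\{a\in\Delta_d:\min_i a_i\le2n\}.$$
The goal of this section is the following comparison.

**Theorem 4.1.** *There is a constant $c=c(n)$ with the following property. Whenever $d\ge1$ and $D\ge d+c$,*
$$G_D\ge\lambda(\Delta_d,B_d).$$
*Moreover, suppose a real problem on $\Delta_d$ with source supported in $B_d$ has $r$ real regular solutions. Then the problem of Proposition 2.2 in degree $D$ has at least $r$ real regular solutions, for some real $p$ and $y_0,\dots,y_n$.*

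We need two kinds of seeds, both supported on hypersurfaces.

### 4.1. A criterion

Keep the notation of §3.2, and let $E_k\subset R_d$ consist of the forms of degree less than $k$ in $x_0$. Call $\xi_1,\dots,\xi_s\in\mathbb C^{n+1}$ *unisolvent* if evaluation $E_k\to\mathbb C^s$ is bijective.

Suppose unisolvent points lie on $\{g=0\}$, where $g\in R_k$ contains the monomial $x_0^k$, and suppose $dg(\xi_i)\ne0$ for all $i$. We have $R_d=E_k\oplus gR_{d-k}$. So the forms of degree $d$ vanishing at all the $\xi_i$ are exactly the multiples of $g$.

For $q\in W^s$, consider these conditions.

- **(A′)** There is no nonzero $f\in E_k^{n+1}$ such that $\langle q_i,f\rangle$ is singular at $\xi_i$ for every $i$.
- **(B′)** There is no nonzero $\psi\in R_{d-k}^{n+1}$, of degree less than $l$ in $x_0$, such that $\langle q_i,\psi(\xi_i)\rangle=0$ for every $i$.

Both conditions are Zariski open. If they hold and the $\xi_i$ have nonzero coordinates, then $u_i=\mathrm{ev}_{\xi_i}$ and $q$ form a seed.

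Indeed, (A′) says that the transpose of the Jacobian is injective. For (B), let $f\in E_{k+l}^{n+1}$ annihilate the image of the differential. Varying $q_i$ gives $f(\xi_i)=0$, so $f=g\psi$ with $\psi$ of degree less than $l$ in $x_0$. Varying $\xi_i$ then gives $\langle q_i,\psi(\xi_i)\rangle\,dg(\xi_i)=0$. Hence $\psi=0$ by (B′).

**Lemma 4.2.** *Let $k\ge2$ and let the $\xi_i$ be unisolvent. If $q_i=\alpha_iA\xi_i$ with $\alpha_i\neq0$ and $A\in\mathrm{GL}_{n+1}$, then (A′) holds.*

*Proof.* We may assume $q_i=\xi_i$. Let $f=(f_0,\dots,f_n)\in E_k^{n+1}$ satisfy the singularity conditions, and put $H=\sum_j x_jf_j$. The conditions say that each form
$$\theta_m=\sum_jx_j\,\partial_mf_j=\partial_mH-f_m$$
vanishes at all the $\xi_i$.

The form $\theta_0$ lies in $E_k$, so it is zero. Its coefficient of $x_0^{k-1}$ is $k-1$ times that of $f_0$, so $f_0\in E_{k-1}$. Then every $\theta_m$ lies in $E_k$ and is zero. Thus $f_m=\partial_mH$, and Euler's formula gives $H=(d+1)H$. Hence $H=0$ and $f=0$. ∎

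### 4.2. The first seed

**Lemma 4.3.** *If $(n+1)l\le k\le d$, there is a real seed with sum $\sum_je_j\otimes\mathrm{ev}_{y_j}$ for some basis $y_0,\dots,y_n$ of $\mathbb R^{n+1}$.*

*Proof.* Consider tuples $(g,\xi_1,\dots,\xi_s,y_0,\dots,y_n)$, where $g\in R_k$ and the other entries are points at which $g=0$ and $dg\ne0$. They form a variety that is smooth over $R_k$. Its general fiber is irreducible because $n\ge2$. So this variety is smooth and irreducible.

Let $U$ be the open subset where $g$ contains $x_0^k$ and the $\xi_i$ are unisolvent. On $U$ there are unique $q_i\in W$, depending regularly on the tuple, such that
$$\mathrm{ev}_{y_j}=\sum_iq_{ij}\,\mathrm{ev}_{\xi_i}\quad\text{on }R_d.$$

We will exhibit one real point of $U$ satisfying (A′) and another satisfying (B′). Real points are then Zariski dense in $U$. A general real point satisfies both conditions, has independent $y_j$, and has $\xi_i$ with nonzero coordinates, which proves the lemma.

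For both examples put $\sigma=(x_0+\dots+x_n)/d$, and take
$$g=\prod_{i=0}^{k-1}(x_0-i\sigma),\qquad \xi_a=a\quad(a\in Q_0).$$
Since $k\le d$, the form $g$ contains $x_0^k$. The forms
$$\mathcal L_a=\prod_{j=0}^n\frac1{a_j!}\prod_{i=0}^{a_j-1}(x_j-i\sigma)\qquad(a\in\Delta_d)$$
satisfy $\mathcal L_a(a')=\delta_{aa'}$ for $a'\in\Delta_d$. Those with $a_0\ge k$ span $gR_{d-k}$. It follows that the $\xi_a$ are unisolvent.

If $\sigma(y_j)=1$ and the zeroth coordinate of $y_j$ lies in $\{0,\dots,k-1\}$, then $y_j$ is a smooth point of $\{g=0\}$, and
$$q_{aj}=\mathcal L_a(y_j)=\prod_{m=0}^n\binom{y_{jm}}{a_m}.$$

*An example satisfying (A′).* Choose $b\in\mathbb Q^{n+1}$ with $|b|=d+1$, $b_0=k-1$ and $b_1,\dots,b_n\notin\mathbb Z$. Take $y_j=b-e_j$. Then
$$q_a=\prod_m\binom{b_m}{a_m}\cdot\Bigl(1-\frac{a_j}{b_j}\Bigr)_{0\le j\le n},$$
and the scalar factor is nonzero for $a\in Q_0$. The linear map $x\mapsto(\sigma(x)-x_j/b_j)_j$ is invertible, because $\sigma(b)\neq1$. So Lemma 4.2 applies.

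*An example satisfying (B′).* Take rational $y_j$ with $\sigma(y_j)=1$, with zeroth coordinate $(j+1)l-1$, and with all other coordinates nonintegral. Then $q_{aj}\ne0$ exactly when $a_0<(j+1)l$.

Suppose $\psi$ violates (B′), and let $j$ be the largest index with $\psi_j\ne0$. Then $\psi_j$ vanishes on each layer $\{a\in\Delta_d:a_0=i\}$ with $jl\le i<(j+1)l$.

Such a layer is a copy of the principal lattice of degree $d-i$ in the hyperplane $x_0=i\sigma$. By the Lagrange basis above in one fewer variable, no nonzero form of degree at most $d-i$ on that hyperplane vanishes on it. Since $\deg\psi_j=d-k<d-i$, the form $\psi_j$ is divisible by $l$ distinct linear forms $x_0-i\sigma$. This contradicts its degree in $x_0$ being less than $l$. ∎

### 4.3. The second seed

**Lemma 4.4.** *If $(n+1)l\le k\le d$, there is a real seed whose sum is supported in $\{a_n\le nl\}$.*

*Proof.* Choose a real $g\in R_k$ that contains $x_0^k$ and defines a smooth hypersurface $Y$ with a real point. Take general real points $\xi_1,\dots,\xi_s$ of its cone. They are unisolvent and have nonzero coordinates.

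The restriction of $R_{d-1}$ to $Y$ has dimension less than $s$, since $n\ge2$. As $Y$ is irreducible and the points are general, any $s-1$ of them span the dual of this restriction. So there are real numbers $\rho_i$, all nonzero, with
$$\sum_i\rho_i\,\mathrm{ev}_{\xi_i}=0\quad\text{on }R_{d-1}.$$

For $\pi\in R_{nl}^{n+1}$, put
$$q_i=\rho_i\,\xi_{in}^{-nl-1}\,\pi(\xi_i).$$
If $a_n>nl$, the entries of $\pi\,x^a/x_n^{nl+1}$ are forms of degree $d-1$. Hence $\sum_iq_i\,\xi_i^a=0$, and the sum has the required support.

For $\pi=x_n^{nl-1}(x_0,\dots,x_n)$, condition (A′) holds by Lemma 4.2.

For $\pi_j=x_0^{jl}x_n^{(n-j)l}$, condition (B′) holds. Indeed, if $\psi$ satisfies the equations in (B′), then $x_n^{k-nl}\sum_j\pi_j\psi_j$ lies in $E_k$ and vanishes at every $\xi_i$. It is therefore zero. Its summands involve disjoint ranges of powers of $x_0$, so $\psi=0$.

A general real $\pi$ satisfies both conditions. ∎

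*Proof of Theorem 4.1.* Put $l=2n+1$ and $c=(n+1)(2nl+1)$. Start with a problem on $\Delta_d$ that has $r$ regular solutions and a source supported in $B_d$. Its source is then supported in
$$\{a_n\le nl\}\cup\{a_0<l\}\cup\dots\cup\{a_{n-1}<l\}.$$

Apply Lemma 3.4 with the seed of Lemma 4.4 and $k=(n+1)l$, letting $x_0,\dots,x_{n-1}$ play the role of $x_0$ in turn. The step for $x_i$ raises the degree by $k$ and removes $\{a_i<l\}$ from the displayed union. It preserves the other sets, and the sum of its seed is supported in $\{a_n\le nl\}$.

After these $n$ steps we have a problem in degree $d+n(n+1)l$ with at least $r$ regular solutions and with source supported in $\{a_n\le nl\}$.

Apply Lemma 3.4 once more, now in the coordinate $x_n$. Use the seed of Lemma 4.3 with $nl+1$ in place of $l$, and with
$$k=D-d-n(n+1)l\ \ge\ (n+1)(nl+1).$$
This time $F_1=0$. The result is a problem as in Proposition 2.2, in degree $D$, with at least $r$ regular solutions. Every step preserves reality. ∎

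## 5. Counting

### 5.1. A solution with repeated coefficients

Permuting characters that have the same coefficient turns one regular solution into many. So we look for a solution with few distinct coefficients.

**Proposition 5.1.** *For odd $d$, there is a real problem on $\Delta_d$, with source supported in $B_d$, that has at least $N_d!/2^{nN_d}$ real regular solutions.*

*Proof.* Use $a=(a_1,\dots,a_n)$ as lattice coordinates. For $m\ge1$, put
$$K_m=\{\epsilon\in\{0,1\}^n:|\epsilon|\le m\},\qquad \Xi_m=\{((-1)^{\epsilon_1},\dots,(-1)^{\epsilon_n}):\epsilon\in K_m\}.$$

*One block.* We claim that the characters $a\mapsto\xi^a$ for $\xi\in\Xi_m$, with coefficients $p_\xi=(1,\xi)$, form a regular solution on $K_m$ for the source they define.

The polynomials $x_j^2-1$, and the products $\prod_{j\in I}(x_j-1)$ with $|I|=m+1$, vanish on $\Xi_m$. So every monomial with exponent outside $K_m$ agrees on $\Xi_m$ with a polynomial of smaller degree. The monomials with exponents in $K_m$ therefore span the functions on $\Xi_m$, and by counting they form a basis.

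An element of the kernel of the transposed Jacobian is a tuple $f=(f_0,\dots,f_n)$ of polynomials with exponents in $K_m$, such that $\langle p_\xi,f\rangle$ and its first derivatives vanish at $\xi$ for each $\xi\in\Xi_m$. Put $H=f_0+\sum_{j\ge1}x_jf_j$. Then
$$H=0,\qquad\partial_jH=f_j\quad(j\ge1)\qquad\text{on }\Xi_m.$$

Suppose $H\ne0$, and let $\alpha x^\beta$ be a nonzero term of top degree. The first identity forces $\beta\notin K_m$. If $\beta-e_j\in K_m$, the second shows that $x^{\beta-e_j}$ has coefficient $\beta_j\alpha$ in $f_j$. The definition of $H$ now gives
$$\alpha=\alpha\sum_{j:\ \beta-e_j\in K_m}\beta_j.$$
The sum is $0$ or $2$ if some $\beta_j\ge2$, and it is $0$ or $m+1$ otherwise. This is a contradiction. So $H=0$, whence $f=0$, proving the claim.

*Gluing.* Since $d$ is odd, $\Delta_d$ is the disjoint union of the blocks $2b+K_{d-2|b|}$, for $b\in\mathbb N^n$ with $2|b|<d$. Put
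$$\phi_b(a)=\sum_jb_j(a_j-b_j-1),\qquad\phi=\max_b\phi_b.$$
For $a\in\Delta_d$, we have $\phi_b(a)=\phi(a)$ exactly when $a-2b\in\{0,1,2\}^n$.

Index the unknowns by pairs $(b,\xi)$ with $\xi\in\Xi_{d-2|b|}$, and give them the coefficients $(1,\xi)$. Write them as $t^{-\phi_b}u_{b,\xi}$, and take a source $t^{-\phi}F$. After multiplication by $t^\phi$, the system at $t=0$ is
$$\sum_{b:\ a-2b\in\{0,1,2\}^n}\ \ \sum_{\xi\in\Xi_{d-2|b|}}(1,\xi)\,u_{b,\xi}(a)=F(a).\tag{5.1}$$

Take $u_{b,\xi}(a)=(-1)^{|b|}\xi^a$, and define $F$ by (5.1). The equations on block $b$ involve only blocks $b'\le b$. Thus the Jacobian and the limiting matrix of character values are block triangular. Their diagonal blocks are invertible by the claim. We obtain a real regular solution for small real $t\ne0$.

We check that $F$ is supported in $B_d$. If $a\notin B_d$, then all $a_j$ are positive and $\sum_{j\ge1}a_j\le d-n$. So every inner sum in (5.1) runs over all of $\{\pm1\}^n$. If some $a_j$ is even, the two choices of $b_j$ cancel. If all $a_j$ are odd, the inner sum is $\sum_\xi\xi_1\cdots\xi_n\,(1,\xi)$, which vanishes because $n\ge2$.

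Finally, let $m_\xi$ be the number of occurrences of the coefficient $(1,\xi)$. The characters in a regular solution are distinct. Permuting those with equal coefficients gives $\prod_\xi m_\xi!$ distinct real regular solutions. By the multinomial theorem this number is at least $N_d!/(2^n)^{N_d}$. ∎

*Proof of Theorem 1.3.* For large $D$, let $d$ be the odd one of $D-c$ and $D-c-1$. By Proposition 5.1 and Theorem 4.1, the problem of Proposition 2.2 in degree $D$ has at least $N_d!/2^{nN_d}$ real regular solutions for some real $p$. The same then holds for all nearby real $p$.

Each solution gives a real Veronese variety through $\Gamma_p$, and at most $D^n$ solutions give the same variety. The real projective transforms of these $\Gamma_p$ fill an open set. Since $\log(N_D!/N_d!)=O(D^{n-1}\log D)$, the theorem follows. ∎

### 5.2. Doubling and tripling

For large $d$, the argument just given shows that $G_d>0$. Put
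$$\ell(d)=\log\frac{G_d}{N_d!},\qquad\gamma(d)=\frac{\ell(d)}{N_d}.$$
That lower bound, together with (2.3) and Stirling's formula, gives
$$-n\log2\le\liminf\gamma(d)\le\limsup\gamma(d)\le\log(\mathrm e\cdot n!).\tag{5.2}$$

**Proposition 5.2.** *There is a positive integer $c'$ with the following property. For each fixed $M$, and for $r\in\{1,2,3\}$ and $rd+c'\le D\le rd+M$,*
$$\gamma(D)\ge\gamma(d)-O\Bigl(\frac{\log d}{d}\Bigr).$$

*Proof.* Write $\varepsilon=O(d^{n-1}\log d)$. By (5.2), it suffices to prove $\ell(D)\ge r^n\ell(d)-\varepsilon$. We may treat each $r$ separately and then take the largest constant.

For $d'=O(d)$ and $d'+c\le D\le d'+O(1)$, Theorem 4.1 gives
$$\ell(D)\ge\log\bar\lambda(\Delta_{d'},B_{d'})-\varepsilon.\tag{5.3}$$
With $d'=d$ and (2.2), this settles $r=1$.

*The case $2\le r\le n$.* Put $h=d+c+n$. In the coordinates $s_i=a_0+\dots+a_{i-1}$,
$$\Delta_{rh-1}=\{0\le s_1\le\dots\le s_n\le rh-1\}.$$
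Partition this set according to the values of $\lfloor s_i/h\rfloor$ and of $\lfloor(s_j-s_i)/h\rfloor$ for $i<j$. This is a partition by hyperplanes.

Write $s_i=hm_i+w_i$ with $0\le w_i<h$. A piece is specified by the $m_i$ and a permutation $\tau$. It is defined by
$$0\le w_{\tau(1)}\le\dots\le w_{\tau(n)}\le h-1,$$
with strict inequality at each descent of $\tau$. So the piece is isomorphic, under a lattice isomorphism, to $\Delta_{h-1-\operatorname{des}\tau}$. Comparing volumes shows that there are $r^n$ pieces.

At a vertex of a piece, each $w_i$ is within $n$ of $0$ or $h$. Rounding the $s_i$ shows that each $a_i$ is within $2n$ of a multiple $\alpha_ih$, where $\alpha_0+\dots+\alpha_n=r$. The integers $\alpha_i$ are nonnegative because $h>2n$. Since $r\le n$, one of them is zero, so the vertex lies in $B_{rh-1}$.

All pieces have degree between $d+c$ and $d+c+n$. Corollary 3.2, inequality (2.2) and the case $r=1$ give
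$$\log\bar\lambda(\Delta_{rh-1},B_{rh-1})\ge r^n\ell(d)-\varepsilon.$$
Now apply (5.3).

*The case $r=3$, $n=2$.* The preceding subdivision has an interior vertex, so we use the full strength of Lemma 3.1. Let $c_2\ge c$ be a constant that works for $r=2$, and put $h=d+c_2$.

Cut $\Delta_{3h+4}$ using $\omega=h-a_0$, with $S=B_{3h+4}$. Then $Q_1\cong\Delta_{2h+3}$, and its vertices lie in $S$. The set $T=\{a_0=h\}$ has $2h+5$ points. The set $S_1$ contains two sides of $Q_1$, so it has at least $4h+7$ points. Thus Lemma 3.1 applies.

The strip $Q_2=\{0\le a_0\le h\}$ may now carry a source on both of its boundary rows $a_0=0$ and $a_0=h$. Cut it along the four lines
$$a_0+a_1=h+\tfrac12,\qquad a_1=h+\tfrac32,\qquad a_0+a_1=2h+\tfrac52,\qquad a_1=2h+\tfrac72.$$
This gives five copies of $\Delta_h$, with all their vertices on those two rows. Therefore
$$\log\bar\lambda(\Delta_{3h+4},B_{3h+4})\ge\ell(2h+3)+5\ell(h)\ge9\ell(d)-\varepsilon,$$
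by the cases $r=2$ and $r=1$. Apply (5.3) again. ∎

### 5.3. The limit

*Proof of Theorem 1.2.* Fix a large $d$. Since $\log2/\log3$ is irrational, the ratios of consecutive integers of the form $2^i3^j$ tend to $1$. So for every sufficiently large $D$ there is a product $\rho=r_1\cdots r_m$, with each $r_i\in\{2,3\}$, such that
$$d+2c'+2\le D/\rho\le d+2c'+3.$$

Define
$$D_0=D,\qquad D_i=\lfloor(D_{i-1}-c')/r_i\rfloor.$$
By induction, $D/\rho-c'-2\le D_m\le D/\rho$. Hence
$$d+c'\le D_m\le d+2c'+3,\qquad r_iD_i+c'\le D_{i-1}\le r_iD_i+c'+2,$$
and in particular $D_i\ge2^{m-i}d$.

Apply Proposition 5.2 with $M=2c'+3$, first to pass from $d$ to $D_m$, and then from each $D_i$ to $D_{i-1}$. We obtain
$$\gamma(D)\ge\gamma(d)-O\Bigl(\sum_{j\ge0}\frac{\log(2^jd)}{2^jd}\Bigr)=\gamma(d)-O\Bigl(\frac{\log d}d\Bigr),$$
with an implied constant independent of $d$ and $D$.

Let $D\to\infty$, and then let $d\to\infty$ along a sequence realizing $\limsup\gamma$. This gives $\liminf\gamma\ge\limsup\gamma$, so $\gamma$ converges. Call its limit $\log\kappa_n$. The bounds on $\kappa_n$ are (5.2), and the factor $d^n$ in $G_d=d^n\nu_{d,n}$ does not affect the limit.

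The logarithmic form follows from Stirling's formula and $N_d=d^n/n!+O(d^{n-1})$. ∎

## 6. Lingering questions

**Question 6.1.** What is $\kappa_2$? More generally, how close is $\kappa_n$ to the Bézout value $\mathrm e\cdot n!$ for large $n$?

**Question 6.2.** The proof of Theorem 1.2 gives
$$\log\nu_{d,n}\le\log N_d!+N_d\log\kappa_n+O(d^{n-1}\log d).$$
Is there a matching lower bound?

**Question 6.3.** Fix $d\ge3$ and let $n\to\infty$. Is $\log\nu_{d,n}$ asymptotic to $nN_d\log d$? Peeling consumes too many layers to reach this range.

**Question 6.4.** Can the constant $2^{-n}$ in Theorem 1.3 be replaced by $\kappa_n$?
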